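\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IL}{\mathsf{L}}
\newcommand{\IMM}{\mathscr{M}}
\newcommand{\IHH}{\mathscr{H}}
\newcommand{\Pac}{P_{\mathrm{ac}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sce}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{introenv}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\ \itshape}{\par\medskip}

\title[A short proof of conformal scattering]{A short proof of the conformal scattering theorem for the Hodge-Laplacian}
\author{Claude}
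\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bei, G\"uneysu and M\"uller gave an integral criterion for the existence and completeness of the wave operators for the Hodge-Laplacians of two conformal metrics. We give a short proof of their theorem. Their decomposition formula is replaced by the observation that the identity map, compressed to spectral subspaces, is a chain map. Their resolvent kernel estimate is replaced by a computation with a mollifier. The proof uses neither a curvature bound nor the integrability of the differential of the conformal factor. One further step extends the result to non-conformal perturbations.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $M$ be a manifold of dimension $m\geq2$, and let $H_g$ be the Hodge-Laplacian of a complete metric $g$ on $M$. For noncompact $M$ the spectrum of $H_g$ can seldom be computed, but its absolutely continuous part can be compared with that of another metric. Indeed, let $\tilde g$ be quasi-isometric to $g$ and let $I$ be the identity map between the two spaces of square integrable forms. If the wave operators $W_\pm(H_{\tilde g},H_g,I)$ exist and are complete (see Appendix \ref{app}), then the absolutely continuous parts of $H_g$ and $H_{\tilde g}$ are unitarily equivalent.

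On functions, M\"uller and Salomonsen \cite{MS} obtained such a result from the decay of $g-\tilde g$ and two of its derivatives. Hempel, Post and Weder \cite{HPW} showed that it is enough for $g-\tilde g$ itself to be integrable against $h^{-(m+2)}$, where $h\leq 1$ bounds both harmonic radii from below. G\"uneysu and Thalmaier \cite{GT} found a variant in terms of heat kernels.

For forms and conformal perturbations $g_\psi:=\ee^{2\psi}g$, Bei, G\"uneysu and M\"uller proved the following \cite[Theorem 3.3]{BGM}. Here $\IMM_{K,h}(M)$ consists of the complete metrics with curvature endomorphism $\geq-K$ and harmonic radius $\geq h$, for a Borel function $h:M\to(0,1]$ (see Definition \ref{harm}).

\medskip
\noindent\emph{Suppose that $\psi$ is smooth, that $\psi$ and $|\dd\psi|_g$ are bounded, that $g,g_\psi\in\IMM_{K,h}(M)$, and that
\begin{equation}\label{bgm}
\int_M\max\{\sinh(2|\psi|),|\dd\psi|_g\}\,h^{-(m+2)}\,\dd\mu_g<\infty .
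\end{equation}
Then $W_\pm(H_{g_\psi},H_g,I)$ exist, are complete, and are partial isometries from $\im\Pac(H_g)$ onto $\im\Pac(H_{g_\psi})$.}
\medskip

Their proof verifies the hypotheses of the Belopol'skii-Birman theorem in two steps. First, $H_{g_\psi}I-IH_g$ is split into five terms by a calculation with the conformal change of $\dd+\delta_g$. Second, the kernels of powers of the resolvents are estimated by combining the Weitzenb\"ock formula, the Gallot-Meyer inequality, semigroup domination and the scalar elliptic estimate of \cite[Appendix B]{HPW}. Baumgarth \cite{Ba} later treated non-conformal perturbations, using a decomposition formula and probabilistic gradient estimates; see \cite{BG} for spinors. His criterion also involves curvature and a first order deviation of the metrics. This leads to the question:

\medskip
\noindent\emph{Can the trace class condition for forms be verified without differentiating the perturbation, and without reducing to functions?}
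\medskip

It can, and the proof becomes much shorter. We call a complete metric \emph{$h$-regular} if each $x\in M$ has a coordinate ball of radius $h(x)$ on which the metric satisfies uniform, scale invariant H\"older bounds (Definition \ref{reg}). Every metric in $\IMM_{K,h}(M)$ is $h$-regular. Our main result is:

\begin{introenv}{Theorem}{main}
Let $g$ be $h$-regular, and let $\psi$ be smooth with $\psi$, $|\dd\psi|_g$ bounded and $\int_M|\psi|h^{-m}\dd\mu_g<\infty$. Then $W_\pm(H_{g_\psi},H_g,I)$ exist, are complete, and are partial isometries from $\im\Pac(H_g)$ onto $\im\Pac(H_{g_\psi})$.
\end{introenv}

\noindent This contains the theorem quoted above. The trace class estimate in our proof does not use conformality, and so half a page more gives:

\begin{introenv}{Theorem}{general}
The same conclusion holds for any two quasi-isometric $h$-regular metrics $g_1$, $g_2$ with $\int_M|g_2-g_1|_{g_1}h^{-m}\dd\mu_{g_1}<\infty$.
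\end{introenv}

\noindent Thus the zeroth order criterion of \cite{HPW} is valid in all degrees, although a first order condition was expected to be necessary in \cite{BGM,Ba}.

\medskip
We now describe the method. We work on the spectral subspaces $V_k$ of $H_{g_k}$ that belong to a bounded interval, where $\dd$ and $\delta_{g_k}$ are bounded operators. The compression of $I$ to a map $V_1\to V_2$ commutes with $\dd$, and the compression of $(I^{-1})^*$ intertwines the codifferentials. The two differ by a compressed multiplication operator. If that is trace class, then the compression of $I$ intertwines the Laplacians modulo trace class (Proposition \ref{chain}). What remains is the bound $|u(x)|\leq Ch(x)^{-m/2}\|u\|$ on $V_k$, which we get by comparing $u(x)$ with its Euclidean mollifications (Proposition \ref{point}).

As in \cite{BGM}, we quote the Belopol'skii-Birman theorem. Beyond it, the proof of Theorem \ref{main} uses only essential self-adjointness and integration by parts on complete manifolds, Morrey's inequality, and interior elliptic regularity with no control of the constants.

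Several ingredients are borrowed. The overall plan, including the factorization into Hilbert-Schmidt operators, is that of \cite{HPW,BGM}. The idea of avoiding gradient estimates by commuting $\dd$ and $\delta_g$ with functions of $H_g$ is from \cite{BGM}. Comparing $I$ with $(I^{-1})^*$ is classical in scattering by inhomogeneous media \cite{Bi,Ya}, and it underlies the scalar formulae of \cite{HPW,GT}. The independence of $\dd$ from the metric is the usual source of quasi-isometry invariance in Hodge theory \cite{Do,BL}. Freezing coefficients and absorbing a weighted supremum are standard devices of Schauder theory \cite[Chapter 6]{GiT}.

\medskip
Section \ref{sec:1} fixes the notation, and Section \ref{sec:2} relates harmonic radii to $h$-regularity. Section \ref{sec:3} proves the two propositions and Theorem \ref{main}. Section \ref{sec:4}, which is not needed for the theorem of \cite{BGM}, contains Theorem \ref{general} and an example.

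\section{Setting and some facts on forms of bounded energy}\label{sec:1}

Throughout, $M$ is a connected smooth manifold without boundary, of dimension $m\geq 2$. Metrics are smooth and forms are complex valued. A metric $g$ determines a measure $\mu_g$, a fiber product $(\cdot,\cdot)_g$ on forms, and the Hilbert space $\Omega_{\IL^2}(M,g)$ of forms of all degrees, with inner product $\sce{\cdot}{\cdot}_g$. We write $\delta_g$ for the formal adjoint of $\dd$, and $H_g$ for the Friedrichs realization of $\Delta_g=\dd\delta_g+\delta_g\dd$. The form domain of $H_g$ is the completion of the compactly supported smooth forms in the norm
\begin{equation}\label{formnorm}
\big(\|u\|_g^2+\|\dd u\|_g^2+\|\delta_gu\|_g^2\big)^{1/2}.
\end{equation}

Let $g$ be complete. Then the closure $D_g$ of $\dd+\delta_g$ is self-adjoint \cite{Ch}, so $H_g=D_g^2$. Moreover \cite{Ga},
\begin{equation}\label{stokes}
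\sce{\dd u}{v}_g=\sce{u}{\delta_gv}_g\quad\text{for smooth $u,v$ with $u,\dd u,v,\delta_gv\in\Omega_{\IL^2}(M,g)$.}
\end{equation}
With $E_{H_g}$ the spectral measure and $\lambda>0$, put
\[
P_g^\lambda:=E_{H_g}([0,\lambda^2]),\qquad V_g^\lambda:=\im P_g^\lambda .
\]

\begin{lemma}\label{band}
Let $g$ be complete. The forms in $V_g^\lambda$ are smooth, and
\[
\kappa(x):=\sup\{|u(x)|_g : u\in V_g^\lambda,\ \|u\|_g\leq1\}
\]
is locally bounded on $M$. Both $\dd$ and $\delta_g$ map $V_g^\lambda$ to itself with norm at most $\lambda$.
\end{lemma}

\begin{proof}
On $V_g^\lambda$ one has $\|\Delta_g^nu\|_g\leq\lambda^{2n}\|u\|_g$ for all $n$. Interior elliptic regularity and the Sobolev embedding give the first statement. The operator $D_g$ maps $V_g^\lambda$ to itself with norm at most $\lambda$. As $H_g$ preserves degrees, $V_g^\lambda$ is the orthogonal sum of its homogeneous parts. For homogeneous $u$, the forms $\dd u$ and $\delta_gu$ are the homogeneous components of $D_gu$, which gives the second statement.
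\end{proof}

Now let $g_1$, $g_2$ be quasi-isometric, that is, $c^{-1}g_1\leq g_2\leq cg_1$ for a constant $c$. We abbreviate an index $g_k$ by $k$. The spaces $\Omega_{\IL^2}(M,g_k)$ have the same elements and equivalent norms, and we often omit the identity map $I:\Omega_{\IL^2}(M,g_1)\to\Omega_{\IL^2}(M,g_2)$. One has
\[
\sce uv_2=\sce{Au}v_1,\qquad\text{that is,}\quad I^*I=A,
\]
for a positive bundle endomorphism $A=A_{g_1,g_2}$. If $G$ is the matrix of $g_2$ in a $g_1$-orthonormal basis, then $A=(\det G)^{1/2}\bigwedge G^{-1}$. This is a smooth function of $G$, so the fiberwise operator norm satisfies
\begin{equation}\label{dev}
|A-1|\leq C(m,c)\,|g_2-g_1|_{1}.
\end{equation}

\begin{lemma}\label{domain}
If $\psi:M\to\IR$ is smooth and $\psi$, $|\dd\psi|_g$ are bounded, then $H_g$ and $H_{g_\psi}$ have the same form domain.
\end{lemma}

\begin{proof}
On $j$-forms one has $A=\ee^{(m-2j)\psi}$, and hence, with $\iota$ denoting contraction,
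\[
\delta_{g_\psi}=A^{-1}\delta_gA=\ee^{-2\psi}\big(\delta_g-(m-2j)\,\iota_{\operatorname{grad}_g\psi}\big).
\]
So the two norms \eqref{formnorm} are equivalent.
\end{proof}

\section{H\"older coordinates and the class of $h$-regular metrics}\label{sec:2}

Fix a Borel function $h:M\to(0,1]$. The hypothesis of \cite{BGM} is formulated with the harmonic radius of \cite{AC}.

\begin{definition}\label{harm}
For $m<p<\infty$ and $q>1$, let $r_g(x,p,q)$ be the supremum of those $r$ for which the geodesic ball $B_g(x,r)$ carries a harmonic chart $\Phi$ onto an open set $U\subset\IR^m$ with
\[
q^{-1}\leq(g_{ij})\leq q,\qquad r^{1-m/p}\|\partial_lg_{ij}\|_{\IL^p(U)}\leq q-1\quad\text{for all $i,j,l$}.
\]
A metric $g$ belongs to $\IMM_{K,h}(M)$ if it is complete, its curvature endomorphism is $\geq-K$, and $r_g(\cdot,p,q)\geq h$ for some $p\in(m,\infty)$ and $q\in(1,\sqrt2)$.
\end{definition}

We will use only the following weaker property.

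\begin{definition}\label{reg}
A complete metric $g$ is \emph{$h$-regular} if there are $L\geq1$ and $\alpha\in(0,1)$ such that every $x\in M$ is the origin of a smooth chart whose image contains the closed ball $\{|y|\leq h(x)\}$, and on this ball
\[
L^{-2}\leq(g_{ij})\leq L^2,\qquad|g_{ij}(y)-g_{ij}(y')|\leq L\,\big(|y-y'|/h(x)\big)^\alpha .
\]
\end{definition}

\begin{lemma}\label{incl}
\emph{a)} Every $g\in\IMM_{K,h}(M)$ is $h$-regular.\\
\emph{b)} If $g$ is $h$-regular and $\psi$ is smooth with $\psi$, $|\dd\psi|_g$ bounded, then $g_\psi$ is $h$-regular.
\end{lemma}

\begin{proof}
a) Take $\Phi$ as in Definition \ref{harm}, with $r>h(x)/2$ and $\Phi(x)=0$. A ray from $0$ cannot first leave $U$ at a distance $s<r/\sqrt q$: until then it stays in the image of the closed geodesic ball of radius $\sqrt q\,s<r$, which by completeness is a compact subset of $U$. So $U$ contains $B:=\{|y|\leq h(x)/4\}$. With $\alpha:=1-m/p$, Morrey's inequality on $B$ gives
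\[
|g_{ij}(y)-g_{ij}(y')|\leq C(m,p)\,|y-y'|^\alpha\|\nabla g_{ij}\|_{\IL^p(B)}\leq C'(m,p)\big(|y-y'|/h(x)\big)^\alpha .
\]
Thus $4\Phi$ is a chart as required.

b) In the charts for $g$, the factor $\ee^{2\psi}$ is bounded, bounded away from zero and Lipschitz, uniformly in $x$. Also $|y-y'|\leq2(|y-y'|/h(x))^\alpha$ on the ball. So the same charts serve for the complete metric $g_\psi$.
\end{proof}

\section{Main results: Existence and completeness}\label{sec:3}

Theorem \ref{main} rests on two propositions. The first takes the place of the decomposition formula \cite[Proposition 3.1]{BGM}.

\begin{proposition}\label{chain}
Let $g_1$, $g_2$ be complete and quasi-isometric, let $\lambda>0$, and put $V_k:=V_k^\lambda$, $w:=|A-1|^{1/2}$. Assume that
\[
w_k:V_k\longrightarrow\Omega_{\IL^2}(M,g_1),\quad u\longmapsto wu,
\]
is Hilbert-Schmidt for $k=1,2$. Then $(A-1)|_{V_1}$ is compact, and with $J:=P_2^\lambda I|_{V_1}$ the operator $H_2J-JH_1:V_1\to V_2$ is trace class.
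\end{proposition}

\begin{proof}
Let $\tilde J:=P_2^\lambda(I^{-1})^*|_{V_1}$. For $u\in V_1$ and $v\in V_2$ we have
\[
\sce{Ju}v_2=\sce uv_2,\qquad\sce{\tilde Ju}v_2=\sce uv_1 .
\]
By Lemma \ref{band} and \eqref{stokes},
\begin{align*}
\sce{\dd Ju}v_2&=\sce u{\delta_2v}_2=\sce{\dd u}v_2=\sce{J\dd u}v_2,\\
\sce{\delta_2\tilde Ju}v_2&=\sce u{\dd v}_1=\sce{\delta_1u}v_1=\sce{\tilde J\delta_1u}v_2 .
\end{align*}
That is, $\dd J=J\dd$ and $\delta_2\tilde J=\tilde J\delta_1$.

Write $A-1=wFw$ with a Borel endomorphism $F$ of norm at most $1$. Then $(A-1)|_{V_1}=wFw_1$ is compact. Moreover $\sce{(J-\tilde J)u}v_2=\sce{Fwu}{wv}_1$, so $T:=J-\tilde J=w_2^*Fw_1$ is trace class. Since $\dd$ and $\delta_k$ are bounded on $V_k$, the operators
\[
X:=\delta_2J-J\delta_1=\delta_2T-T\delta_1\qquad\text{and}\qquad H_2J-JH_1=\dd X+X\dd
\]
are trace class as well.
\end{proof}

The second takes the place of the kernel estimate \cite[Proposition 3.2]{BGM}.

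\begin{proposition}\label{point}
Let $g$ be $h$-regular and let $\lambda>0$.\\
\emph{a)} There is a constant $C$ such that $|u(x)|_g\leq Ch(x)^{-m/2}\|u\|_g$ for all $u\in V_g^\lambda$, $x\in M$.\\
\emph{b)} If $w\geq0$ is a bounded Borel function with $\int_Mw^2h^{-m}\dd\mu_g<\infty$, then multiplication by $w$ is a Hilbert-Schmidt operator $V_g^\lambda\to\Omega_{\IL^2}(M,g)$.
\end{proposition}

\begin{proof}
a) All constants depend only on $m,L,\alpha,\lambda$. We work in the chart at $x$ from Definition \ref{reg}. With $\kappa$ as in Lemma \ref{band}, put
\[
R:=h(x),\qquad\rho(y):=R-|y|,\qquad N:=\sup_{|y|<R}\rho(y)^{m/2}\kappa(y)<\infty .
\]
It suffices to show $N\leq C$, as the point $x$ is $y=0$.

Fix $y$ with $|y|<R$ and $u\in V_g^\lambda$ with $\|u\|_g\leq1$. Let $r:=\varepsilon\rho(y)$, where $0<\varepsilon\leq1/(2L)$. Let $g_0$ be the constant metric $(g_{ij}(y))$, and let $z$ be $g_0$-orthonormal affine coordinates centered at $y$. On the ball $\{|z|<r\}$ one has $\rho\geq\rho(y)/2$. So Lemma \ref{band} and \eqref{dev} give there, with $A:=A_{g_0,g}$,
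\begin{equation}\label{local}
|u|+|\dd u|+|\delta_gu|\leq CN\rho(y)^{-m/2},\qquad|A-1|\leq C(|z|/R)^\alpha .
\end{equation}
For a smooth form $v$ with compact support in this ball, integration by parts gives
\begin{equation}\label{freeze}
\sce u{\Delta_0v}_0=\sce{\dd u}{\dd v}_0+\sce{\delta_gu}{\delta_0v}_g+\sce{(1-A)u}{\dd\delta_0v}_0 .
\end{equation}

Fix a real radial function $\phi\in\mathsf{C}^\infty_{\mathrm c}(\{0<|z|<1\})$ with integral $1$, and put $\eta(z):=\int_{|z|}^\infty s\phi(s)\,\dd s$. Then $\eta$ is smooth, is supported in the open unit ball, and has gradient $-z\phi$. Write $f_t(z):=t^{-m}f(z/t)$. As $\Delta_0=-\sum_i\partial_i^2$ on each coefficient,
\[
\partial_t\phi_t=-t^{-1}\big(\operatorname{div}(z\phi)\big)_t=-t\,\Delta_0(\eta_t).
\]
Since $\phi_t$ is an approximate identity, for every constant form $\xi$ with $|\xi|_0=1$ we get
\[
(u(y),\xi)_0=\sce u{\phi_r\xi}_0+\int_0^rt\,\sce u{\Delta_0(\eta_t\xi)}_0\,\dd t .
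\]
The first term is bounded by $Cr^{-m/2}$, by the Cauchy-Schwarz inequality. The function $\eta_t$ is supported in $\{|z|<t\}$, and its first and second derivatives have $\IL^1$-norms at most $Ct^{-1}$ and $Ct^{-2}$, respectively. Hence \eqref{local} and \eqref{freeze} yield
\[
|u(y)|_g\leq Cr^{-m/2}+CN\rho(y)^{-m/2}\int_0^r\big(1+t^{\alpha-1}R^{-\alpha}\big)\,\dd t .
\]
The last integral is at most $C\varepsilon^\alpha$, because $r\leq\varepsilon R\leq\varepsilon$. Multiplying by $\rho(y)^{m/2}$ and taking the supremum over $u$ and $y$, we find
\[
N\leq C\varepsilon^{-m/2}+C\varepsilon^\alpha N .
\]
Now choose $\varepsilon$ so small that $C\varepsilon^\alpha\leq1/2$.

b) Let $(u_n)$ be an orthonormal basis of $V_g^\lambda$. For a unit vector $\xi\in\bigwedge\mathrm{T}_x^*M$, the functional $u\mapsto(u(x),\xi)_g$ has norm at most $\kappa(x)$, so $\sum_n|(u_n(x),\xi)_g|^2\leq\kappa(x)^2$. Summing over an orthonormal basis of the fiber and using a) gives $\sum_n|u_n(x)|_g^2\leq Ch(x)^{-m}$. Therefore $\sum_n\|wu_n\|_g^2\leq C\int_Mw^2h^{-m}\dd\mu_g<\infty$.
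\end{proof}

\begin{theorem}\label{main}
Let $g$ be $h$-regular, and let $\psi:M\to\IR$ be smooth with $\psi$, $|\dd\psi|_g$ bounded and
\[
\int_M|\psi|\,h^{-m}\,\dd\mu_g<\infty .
\]
Then $W_\pm(H_{g_\psi},H_g,I)$ exist, are complete, and are partial isometries with initial space $\im\Pac(H_g)$ and final space $\im\Pac(H_{g_\psi})$. In particular, this holds whenever $\psi$, $|\dd\psi|_g$ are bounded, $g,g_\psi\in\IMM_{K,h}(M)$ and \eqref{bgm} is satisfied.
\end{theorem}

\begin{proof}
We check the hypotheses of Theorem \ref{belo} for $g_1:=g$ and $g_2:=g_\psi$. The map $I$ is boundedly invertible, and it identifies the form domains by Lemma \ref{domain}. Both metrics are $h$-regular by Lemma \ref{incl} b), and $|A-1|\leq C|\psi|$ since $\psi$ is bounded. By Proposition \ref{point} b), the assumption of Proposition \ref{chain} therefore holds for every $\lambda$. Given a bounded interval $S$, take $\lambda$ with $S\subset[-\lambda^2,\lambda^2]$. Then $(I^*I-1)E_{H_1}(S)=(A-1)E_{H_1}(S)$ is compact, and
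\[
E_{H_2}(S)(H_2I-IH_1)E_{H_1}(S)=E_{H_2}(S)(H_2J-JH_1)E_{H_1}(S)
\]
is trace class. So Theorem \ref{belo} applies.

The last statement follows from Lemma \ref{incl} a) together with the inequality $|\psi|h^{-m}\leq\sinh(2|\psi|)h^{-(m+2)}$.
\end{proof}

\begin{corollary}\label{degree}
The conclusion of Theorem \ref{main} also holds for the Hodge-Laplacians on $j$-forms, for each $j\in\{0,\dots,m\}$.
\end{corollary}

\begin{proof}
The operators $H_g$, $H_{g_\psi}$ and $I$ are direct sums over the degrees. Hence so are the projections $\Pac$ and the wave operators.
\end{proof}

\section{An application and an example}\label{sec:4}

\subsection{Non-conformal perturbations}

For general quasi-isometric metrics the form domains need not agree. In the proof of Theorem \ref{belo} in \cite{RS}, their equality serves to control high energies. We follow the truncation scheme of that proof and obtain this control from the identity \eqref{freeze} instead.

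\begin{theorem}\label{general}
Let $g_1$, $g_2$ be quasi-isometric $h$-regular metrics with
\[
\int_M|g_2-g_1|_{1}\,h^{-m}\,\dd\mu_{1}<\infty .
\]
Then $W_\pm(H_2,H_1,I)$ exist, are complete, and are partial isometries with initial space $\im\Pac(H_1)$ and final space $\im\Pac(H_2)$. The same holds in each degree.
\end{theorem}

\begin{proof}
By \eqref{dev} and Proposition \ref{point} b), Proposition \ref{chain} applies for every $\lambda$. Let $u\in V_1^\lambda\cap\im\Pac(H_1)$; as $\lambda$ varies, such forms are dense in $\im\Pac(H_1)$. By the Riemann-Lebesgue lemma, $u_t:=\ee^{-\ii tH_1}u\in V_1^\lambda$ tends weakly to $0$ as $|t|\to\infty$. By compactness,
\begin{equation}\label{escape}
\|(A-1)u_t\|_1\longrightarrow0 .
\end{equation}
For each $\nu\geq\lambda$, Theorem \ref{pearson}, applied in the spaces $V_1^\nu$ and $V_2^\nu$, shows that $\ee^{\ii tH_2}P_2^\nu u_t$ converges as $t\to\pm\infty$.

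To estimate $(1-P_2^\nu)u_t$, let $v\in\im E_{H_2}((\nu^2,n])$ for some finite $n$, and write $v=H_2f$ with $f$ in the same space. By \eqref{stokes},
\[
\|\dd f\|_2^2+\|\delta_2f\|_2^2=\sce vf_2\leq\nu^{-2}\|v\|_2^2,\qquad\|\dd\delta_2f\|_2^2+\|\delta_2\dd f\|_2^2=\|v\|_2^2,
\]
and, as in \eqref{freeze},
\[
\sce{u_t}v_2=\sce{\dd u_t}{\dd f}_2+\sce{\delta_1u_t}{\delta_2f}_1+\sce{(A-1)u_t}{\dd\delta_2f}_1 .
\]
Such forms $v$ are dense in $\im(1-P_2^\nu)$. Hence
\[
\|(1-P_2^\nu)u_t\|_2\leq C\lambda\nu^{-1}\|u\|_1+C\|(A-1)u_t\|_1,
\]
where $C$ depends only on $m$ and the quasi-isometry constant. Since $\nu$ can be taken arbitrarily large, \eqref{escape} and the Cauchy criterion show that $\ee^{\ii tH_2}u_t$ converges as $t\to\pm\infty$. So $W_\pm:=W_\pm(H_2,H_1,I)$ exist. They are isometric on $\im\Pac(H_1)$, because $\|u_t\|_2^2-\|u\|_1^2=\sce{(A-1)u_t}{u_t}_1\to0$.

The hypotheses are symmetric in the two metrics, so $W'_\pm:=W_\pm(H_1,H_2,I^{-1})$ exist too. Given $v\in\im\Pac(H_2)$, the form $u:=W'_\pm v$ lies in $\im\Pac(H_1)$ and satisfies $\ee^{-\ii tH_1}u-\ee^{-\ii tH_2}v\to0$ as $t\to\pm\infty$. This means $W_\pm u=v$, which proves completeness. The last statement follows as in Corollary \ref{degree}.
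\end{proof}

\subsection{An example}

If $g$ is complete, with Ricci curvature bounded from below and positive injectivity radius, then $\inf_xr_g(x,p,q)>0$ for all $p$, $q$ \cite[Theorem 0.3]{AC}. The proof of Lemma \ref{incl} a) does not use the curvature, so $g$ is $h$-regular for a constant $h$. Theorem \ref{main} now gives:

\begin{corollary}
For such a metric $g$, the wave operators $W_\pm(H_{g_\psi},H_g,I)$ exist and are complete for every smooth real $\psi\in\IL^1(M,g)$ with $\psi$ and $|\dd\psi|_g$ bounded.
\end{corollary}

In \cite[Corollary 4.6]{BGM} one needs in addition that the sectional curvature and the Hessian of $\psi$ are bounded and that $|\dd\psi|_g$ is integrable. On Euclidean $\IR^m$, with $s:=(1+|x|^2)^{1/2}$, the function $\psi=s^{-m-1}\sin(s^{m+2})$ is covered by our corollary but satisfies neither of the last two conditions.

\appendix
\section{The theorems of Belopol'skii-Birman and Pearson}\label{app}

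For $k=1,2$, let $H_k\geq0$ be self-adjoint in a Hilbert space $\IHH_k$, and let $\Pac(H_k)$ be the projection onto its absolutely continuous subspace. For a bounded operator $I:\IHH_1\to\IHH_2$ one defines
\[
W_\pm(H_2,H_1,I):=\slim_{t\to\pm\infty}\ee^{\ii tH_2}I\ee^{-\ii tH_1}\Pac(H_1).
\]
When these limits exist, they intertwine $H_1$ and $H_2$, so their images lie in $\im\Pac(H_2)$. They are \emph{complete} if they are injective on $\im\Pac(H_1)$ and their images are dense in $\im\Pac(H_2)$.

\begin{theorem}[Belopol'skii-Birman; {\cite[Theorem XI.13]{RS}}]\label{belo}
Suppose that $I$ has a bounded inverse and maps the form domain of $H_1$ onto that of $H_2$. Suppose also that, for every bounded interval $S$, the operator $(I^*I-1)E_{H_1}(S)$ is compact and
\[
E_{H_2}(S)(H_2I-IH_1)E_{H_1}(S):=H_2E_{H_2}(S)IE_{H_1}(S)-E_{H_2}(S)IH_1E_{H_1}(S)
\]
is trace class. Then $W_\pm(H_2,H_1,I)$ exist, are complete, and are partial isometries with initial space $\im\Pac(H_1)$ and final space $\im\Pac(H_2)$.
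\end{theorem}

The next result is used only in Section \ref{sec:4}, and only for bounded operators.

\begin{theorem}[Pearson \cite{Pe}; see also {\cite[Section 3]{Ya}}]\label{pearson}
If $H_1$, $H_2$ and $J:\IHH_1\to\IHH_2$ are bounded and $H_2J-JH_1$ is trace class, then $W_\pm(H_2,H_1,J)$ exist.
\end{theorem}

\end{document}
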